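\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ef}{\mathcal{E}^f}
\newcommand{\Gf}{\mathcal{G}^f}
\newcommand{\QM}{\widetilde{\mathcal{M}}^f}
\newcommand{\h}{\mathfrak{H}}
\newcommand{\gG}{\mathfrak{G}}
\newcommand{\ls}{\mathfrak{ls}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\fa}{\mathfrak{a}}

\title[Multiple Eisenstein series up to depth three]{Formal and analytic multiple Eisenstein series\\ up to depth three}
\author{Claude}
\date{Autonomous unpublished manuscript}

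\begin{document}

\begin{abstract}
Bachmann and van Ittersum conjectured that the stuffle product and swap invariance give all relations among multiple Eisenstein series. We prove this for the differential algebra generated by the series of depth at most three, in all weights. This algebra is a free differential algebra over the quasimodular forms. We count its generators and find the dimension of the space of triple Eisenstein series. The conjecture in arbitrary depth remains open. We also answer a question of the same authors on finitely generated $\sltwo$-subalgebras.
\end{abstract}

\maketitle

\section{Introduction}

We compare multiple Eisenstein series with the formal symbols that were introduced in \cite{BIM} as a model for them. We recall both objects before stating the results.

\subsection{Multiple Eisenstein series}
For $k_1,\dots,k_r\ge2$ and $\tau$ in the upper half-plane, put
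\[
\G_{k_1,\dots,k_r}(\tau)=\sum_{\substack{\lambda_1\succ\dots\succ\lambda_r\succ0\\ \lambda_i\in\mathbb Z\tau+\mathbb Z}}\frac1{\lambda_1^{k_1}\cdots\lambda_r^{k_r}} .
\]
Here $m\tau+n$ is ordered lexicographically by $(m,n)$, and Eisenstein summation is used if $k_1=2$. The \emph{depth} is $r$ and the \emph{weight} is $k_1+\dots+k_r$. These functions go back to Gangl, Kaneko and Zagier \cite{GKZ}, who studied depth two. Together with $1$ they span a $\Q$-algebra $\E$, which contains the quasimodular forms $\Q[\G_2,\G_4,\G_6]$.

Bachmann and Kanno \cite[Main Theorems A and B]{BKa} proved that $\E$ is graded by weight and that $\E_\C=\E\otimes\C$ embeds into the holomorphic functions. They also showed that $\E$ is an $\sltwo$-algebra. Its three derivations are the weight operator $W$, the derivative $D=2\pi i\,d/d\tau$, and
\[
\delta\,\G_{k_1,\dots,k_r}=-\tfrac12\mathbf 1_{k_1=2}\,\G_{k_2,\dots,k_r},\qquad [\delta,D]=W .
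\]

\subsection{Formal multiple Eisenstein series}
The algebra $\Gf$ of \cite{BIM} is spanned by the coefficients of generating series
\[
\gG\binom{X_1,\dots,X_r}{Y_1,\dots,Y_r}=\sum_{k_i\ge1,\ d_i\ge0}G^f\binom{k_1,\dots,k_r}{d_1,\dots,d_r}\prod_{i=1}^rX_i^{k_i-1}\frac{Y_i^{d_i}}{d_i!}.
\]
The symbols have weight $\sum(k_i+d_i)$ and multiply by the stuffle product. One divides by the ideal expressing \emph{swap invariance},
\[
\gG\binom{X_1,\dots,X_r}{Y_1,\dots,Y_r}=\gG\binom{Y_1+\dots+Y_r,\dots,Y_1+Y_2,Y_1}{X_r,X_{r-1}-X_r,\dots,X_1-X_2}.
\]
We write $G^f(k_1,\dots,k_r)$ when all $d_i$ vanish. Those with all $k_i\ge2$ span a subalgebra $\Ef$, which contains the formal quasimodular forms $\QM=\Q[G^f(2),G^f(4),G^f(6)]$.

The algebra $\Gf$ is an $\sltwo$-algebra \cite[Theorem 4.12]{BIM}. Bachmann, Kanno and Maesaka \cite[Main Theorems C and D]{BKM} proved that $\Ef$ is an $\sltwo$-subalgebra and that
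\[
\rho:\Ef\longrightarrow\E,\qquad G^f(k_1,\dots,k_r)\longmapsto\G_{k_1,\dots,k_r}
\]
is a well-defined algebra homomorphism. It commutes with $W,D,\delta$ by \cite{BKa}. What remains of \cite[Conjecture 4.18]{BIM} is the assertion that $\rho$ is injective. This is recorded as open in \cite{BKa} and \cite{BB}.

\subsection{Results}
Let $E_r\subset\Ef$ be the span of the $G^f(k_1,\dots,k_j)$ with $0\le j\le r$ and all $k_i\ge2$. Let $\mathcal D$ be the algebra generated by $E_3$ and all its derivatives. Since $\delta E_3\subset E_3$, this is the smallest $\sltwo$-subalgebra containing $E_3$.

\begin{theorem}\label{thm:main}
The map $\rho$ is injective on $\mathcal D$. Moreover, there are homogeneous elements $z_i\in E_3$ such that $\mathcal D$ is the polynomial ring over $\QM$ in the elements $D^jz_i$, $j\ge0$. The number of $z_i$ of weight $k$ is $0$ for $k\le2$, it is $1$ for $k=3$, and for $k\ge4$ it is
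\[
2\Big\lfloor\frac{k-2}6\Big\rfloor\quad(k\text{ even}),\qquad 1+\Big\lfloor\frac{(k-3)^2-1}{48}\Big\rfloor\quad(k\text{ odd}).
\]
\end{theorem}

Thus every polynomial relation among multiple Eisenstein series of depth at most three and their derivatives follows from stuffle and swap. To count the linear relations, put
\[
\mathsf O=\frac{x^3}{1-x^2},\qquad \mathsf E=\frac{x^4}{1-x^2},\qquad \mathsf S=\frac{x^{12}}{(1-x^4)(1-x^6)} ,
\]
and let $\operatorname{gr}_r\E_k$ be the weight $k$ part of $\rho(E_r)/\rho(E_{r-1})$.

\begin{theorem}\label{thm:dim}
We have
\[
\sum_{k,r\ge0}\dim\operatorname{gr}_r\E_k\;x^ky^r\equiv\frac{1+\mathsf Ey+\mathsf Sy^2}{1-(x^2+\mathsf O)y+\mathsf S(y^2+y^3)}\pmod{y^4}.
\]
\end{theorem}

For example, $\dim\operatorname{gr}_3\E_k=1,3,4,6,8,10,12,15,18$ for $k=6,\dots,14$. At $y=1$ the right-hand side is the series conjectured by Okounkov \cite{O}, which by \cite{BKa} is the expected Hilbert series of $\E$. This suggests that the congruence is an equality.

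We prove neither this equality nor the injectivity of $\rho$ on all of $\Ef$. Our argument uses Goncharov's solution of the linearized double shuffle equations in depth three, and we have no replacement for it in higher depth.

The last result answers the question in \cite[Remark 5.2]{BIM}. It is a short deduction from the coaction of Bachmann and Burmester \cite{BB}.

\begin{theorem}\label{thm:fg}
The only finitely generated $\sltwo$-subalgebras of $\Gf$ are $\Q$ and $\QM$.
\end{theorem}

\subsection{Overview}
In Section~\ref{sec:der} we obtain derivations of $\E_\C$ by conjugating Fourier coefficients. They give a criterion for algebraic independence in any depth. The idea is that of Drinfeld \cite{Dr}, who produced odd elements of the Grothendieck--Teichm\"uller Lie algebra by comparing an associator with its conjugate. Real and imaginary parts of Fourier expansions are also used in \cite{GKZ,Y}, and the motivic coaction on the coefficients is used in \cite{Ba}. Section~\ref{sec:pol} contains the facts on polynomials that we need. In Section~\ref{sec:formal} we show that our derivations detect all indecomposable formal series of depth two and three. The theorems are proved in Sections~\ref{sec:proof} and~\ref{sec:fg}.

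\section{Derivations on multiple Eisenstein series}\label{sec:der}

\subsection{Conjugating the Fourier expansion}
Let $\h^2=\Q\langle z_2,z_3,\dots\rangle$ and write $\G(z_{k_1}\cdots z_{k_r})=\G_{k_1,\dots,k_r}$. (In this section $z_k$ denotes a letter.) We recall the Fourier expansion from \cite{BT}. For $w=z_{k_1}\cdots z_{k_r}$, the multitangent function
\[
\Psi_w(s)=\sum_{n_1>\dots>n_r}\prod_i(s+n_i)^{-k_i}
\]
satisfies $\Psi_w=\sum_{l=2}^{\max k_i}c_l(w)\Psi_{z_l}$, where $c_l(w)\in\mathbb R$ is its Laurent coefficient of $s^{-l}$ at $0$ \cite{Bo}. Put
\[
\hat g(z_{l_1}\cdots z_{l_j})=\sum_{m_1>\dots>m_j>0}\prod_i\Psi_{z_{l_i}}(m_i\tau)\ \in\ (2\pi i)^{l_1+\dots+l_j}\,\Q[[q]],\qquad q=e^{2\pi i\tau}.
\]
Then $\G=\hat g\circ Z$, where $Z$ is the endomorphism of $\h^2\otimes\mathbb R$ given by
\[
Z(w)=\sum_{w=w_1\cdots w_jv}\zeta(v)\sum_{l_1,\dots,l_j}c_{l_1}(w_1)\cdots c_{l_j}(w_j)\,z_{l_1}\cdots z_{l_j}.
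\]
Here the $w_i$ are nonempty and $\zeta(v)$ is the multiple zeta value. The map $Z-1$ lowers both weight and depth.

The polar part of $\Psi_{z_az_b}$ at $0$ is that of $s^{-b}\sum_{n>0}(s+n)^{-a}+s^{-a}\sum_{n>0}(s-n)^{-b}$. So, with $m=a+b-l$,
\[
c_l(z_az_b)=\zeta(m)\,e_m(a,b),\qquad e_m(a,b)=(-1)^{m-a}\binom{m-1}{a-1}+(-1)^b\binom{m-1}{b-1}.
\]
Hence the part of $Z$ that lowers the depth by exactly one is $\sum_m\zeta(m)Z_m$, where
\[
Z_m(z_{k_1}\cdots z_{k_r})=\mathbf 1_{k_r=m}\,z_{k_1}\cdots z_{k_{r-1}}+\sum_{i=1}^{r-1}e_m(k_i,k_{i+1})\,z_{k_1}\cdots z_{k_i+k_{i+1}-m}\cdots z_{k_r}.
\]
Terms with a nonpositive index are omitted, and those creating $z_1$ have coefficient zero.

\begin{proposition}\label{prop:theta}
For every odd $m\ge3$ there is an endomorphism $\theta_m$ of $\h^2\otimes\C$ of weight $-m$ such that
\begin{enumerate}
\item[(i)] $\theta_m-Z_m$ lowers the depth by at least two;
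\item[(ii)] $\theta_m$ induces a derivation of $\E_\C$ which commutes with $D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\epsilon$ act by $(-1)^k$ in weight $k$, and let a bar denote conjugation of Fourier coefficients. For real $w$ we have $\overline{\hat g(w)}=\hat g(\epsilon w)$. So for $w\in\h^2$,
\[
\overline{\G(\epsilon w)}=\hat g(\epsilon Z\epsilon w)=\G(\Theta w),\qquad \Theta=Z^{-1}\epsilon Z\epsilon .
\]
The map $F\mapsto\overline{\epsilon F}$ is well defined on $\E$, because $\E$ is graded. It is multiplicative and commutes with $D=-4\pi^2q\,d/dq$. By the last formula it takes values in the complex span of $\E$, which is $\E_\C$. Thus $\Theta$ induces a $\C$-algebra endomorphism of $\E_\C$ commuting with $D$.

As $\Theta-1$ lowers the weight, $\log\Theta$ is defined and induces a derivation commuting with $D$. The same holds for each of its weight components. Up to terms that lower the depth by at least two, $\log\Theta=-2\sum_{m\text{ odd}}\zeta(m)Z_m$. We take for $\theta_m$ the component of weight $-m$, divided by $-2\zeta(m)$.
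\end{proof}

We also put $\theta_2=-2\delta$. On words it removes a leading $z_2$ and kills all other words.

\subsection{Leading terms}
We identify a linear form $\phi$ on the words of depth $r$ in $z_1,z_2,\dots$, supported in finitely many weights, with the polynomial $\sum\phi(z_{k_1}\cdots z_{k_r})\prod X_i^{k_i-1}$. It vanishes on $\h^2$ exactly when each of its monomials omits a variable. We call such a polynomial \emph{sparse}, and write $\equiv$ for congruence modulo sparse polynomials.

For a polynomial $\gamma$ in $n$ variables let $L_\gamma\phi=\gamma(X_1,\dots,X_n)\,\phi(X_{n+1},\dots)$. The transpose of $\theta_2$ is $s_2=L_{X_1}$. For odd $m$, the binomial theorem shows that the transpose of $Z_m$ is
\begin{gather*}
s_m\phi=\phi(X_1,\dots,X_r)X_{r+1}^{m-1}+d_m\phi,\\
d_m\phi=\sum_{i=1}^r(X_i-X_{i+1})^{m-1}\big(\phi(\dots,\widehat{X_i},\dots)-\phi(\dots,\widehat{X_{i+1}},\dots)\big).
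\end{gather*}
Up to the order of the variables, $s_m$ is the linearized Ihara action of $X^{m-1}$, see \cite{Br}. As $d_m$ is a derivation for concatenation, $[s_m,L_\gamma]=L_{d_m\gamma}$. For odd $a,b,m\geq 3$ this gives
\begin{align}
[s_2,s_m]1&=(X_1-X_2)^m,\label{eq:b1}\\
[s_2,[s_2,s_m]]1&=\eta_m:=X_1(X_2-X_3)^m-(X_1-X_2)^mX_3,\label{eq:b2}\\
[s_a,[s_2,s_b]]1&=\gamma_{a,b}(X_1-X_2,X_2-X_3),\label{eq:b3}
\end{align}
where
\[
\gamma_{a,b}(u,v)=u^{a-1}\big(v^b-(u+v)^b\big)-v^{a-1}\big(u^b-(u+v)^b\big).
\]

For $r\ge2$ put
\[
N_r=E_r/E_1E_{r-1},
\]
and let $\mathfrak g_r$ be the span, modulo sparse polynomials, of the values at $1$ of the commutators of length $r$ in $s_2,s_3,s_5,s_7,\dots$. A second subscript will denote the weight. A commutator of length $r$ in the $\theta_m$ is a derivation of $\E_\C$ that lowers the depth by at least $r$. Composed with $\rho$, it maps $E_r$ to $\C$ and kills $E_1E_{r-1}$. On words of depth $r$ it agrees, up to sign, with the corresponding element of $\mathfrak g_r$. Since $N_r$ is a quotient of the span of these words, we obtain
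\begin{equation}\label{eq:lower}
\mathfrak g_{r,k}\subset N_{r,k}^* .
\end{equation}

\subsection{Algebraic independence}
We use the following standard fact. If $M$ is a graded $\sltwo$-module with positive weights, then
\begin{equation}\label{eq:sl2}
M=\bigoplus_{j\ge0}D^j\ker\delta,\qquad\text{and each }\delta^jD^j\text{ is injective.}
\end{equation}
It follows by induction on the weight from $\delta D^jv=j(k+j-1)D^{j-1}v$, which holds for $v\in\ker\delta$ of weight $k$.

Take the free Lie algebra over $\C$ on symbols $\delta,\theta_3,\theta_5,\dots$ of weights $2,3,5,\dots$, and let $\fa$ be the ideal generated by the $\theta_m$. It is graded by weight and by length, and it is free on the elements $\operatorname{ad}(\delta)^j\theta_m$. It acts on $\E_\C$ and kills $\G_2,\G_4,\G_6$. Define a derivation $\nabla$ of $\fa$ by
\[
\nabla\theta_m=0,\qquad\nabla[\delta,\lambda]=[\delta,\nabla\lambda]-\operatorname{wt}(\lambda)\lambda .
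\]
(The second rule defines $\nabla$ on the free generators and then holds for all homogeneous $\lambda$.) Since $[\theta_m,D]=0$ and $[\delta,D]=W$, the element $\nabla\lambda$ acts on $\E_\C$ as $[\lambda,D]$. The graded dual $\fa^*$ is an $\sltwo$-module with positive weights, in which $D$ is the transpose of $\nabla$ and $\delta$ is the transpose of $-\operatorname{ad}(\delta)$. Here $D$ raises the length by one.

For $f\in\Ef$ of weight $k>0$, define $T(f)\in\fa^*$ of weight $k$ by $T(f)(\lambda)=\lambda(\rho f)\in\C$. An element of $\fa$ of weight $k+2$ kills $\rho f$, so
\begin{equation}\label{eq:TD}
T(Df)=D\,T(f).
\end{equation}

\begin{lemma}\label{lem:indep}
Let $f_i\in\Ef$ be homogeneous of positive weight. If the $T(f_i)$ are linearly independent, then the $\rho f_i$ are algebraically independent over $\C[\G_2,\G_4,\G_6]$.
\end{lemma}

\begin{proof}
We may assume that the family is finite. Choose homogeneous $\lambda_i\in\fa$ dual to the $T(f_i)$. When ordered by weight, the matrix $(\lambda_i\rho f_j)$ is unitriangular. Applying the $\lambda_i$ to a polynomial relation therefore shows that all its partial derivatives are relations too. This is impossible for a nonzero relation of least degree.
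\end{proof}

\section{Linearized double shuffle equations}\label{sec:pol}

A polynomial $S$ in two or three variables is \emph{alternal} if, respectively,
\[
S(a,b)+S(b,a)=0,\qquad S(a,b,c)+S(b,a,c)+S(b,c,a)=0 .
\]
The second equation implies $S(a,b,c)=S(c,b,a)$. Put
\[
S^\sharp(u_1,\dots,u_r)=S(u_1+\dots+u_r,\ u_2+\dots+u_r,\ \dots,\ u_r).
\]
Let $\ls_{r,k}$ be the space of homogeneous $S\in\Q[X_1,\dots,X_r]$ of degree $k-r$ for which $S$ and $S^\sharp$ are alternal. The next result is due to Zagier and Ihara--Takao in depth two and to Goncharov in depth three. See \cite{Go1,Go2,IKZ}, and \cite[Section 7]{Br} for this formulation.

\begin{theorem}\label{thm:ls}
Let $r\in\{2,3\}$. Then $\ls_{r,k}=0$ unless $k\equiv r\pmod 2$. The space $\ls_r$ is spanned by the Ihara brackets of length $r$ of $X^2,X^4,\dots$, that is, by the values at $1$ of the commutators of length $r$ in $s_3,s_5,\dots$. For $k>r$ of the same parity as $r$,
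\[
\dim\ls_{2,k}=\Big\lfloor\frac{k-2}6\Big\rfloor,\qquad\dim\ls_{3,k}=\Big\lfloor\frac{(k-3)^2-1}{48}\Big\rfloor .
\]
Equivalently, the linear relations among these brackets, beyond those of the free Lie algebra, have Hilbert series $\mathsf S$ for $r=2$ and $\mathsf{SO}$ for $r=3$.
\end{theorem}

We need to know what happens to such polynomials when the entries equal to $1$ are discarded.

\begin{lemma}\label{lem:two}
Let $F$ be homogeneous of degree $n\ge2$ and invariant under simultaneous translation of its variables. If each monomial of $F$ involves at most two variables, then $F$ is a linear combination of the $(X_i-X_j)^n$, $i<j$, in a unique way.
\end{lemma}

\begin{proof}
For $i\ne j$, the derivative $\partial_i\partial_jF$ is translation invariant and involves only $X_i,X_j$. So it is a multiple of $(X_i-X_j)^{n-2}$, which determines the coefficients. The remainder has the form $\sum c_iX_i^n$ and is translation invariant, hence zero.
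\end{proof}

\begin{lemma}\label{lem:sparse}
No nonzero element of $\ls_2$ is sparse. If $k\ge7$ is odd, $S\in\ls_{3,k}$ and $S\equiv c\,\eta_{k-4}$, then $S=0$ and $c=0$.
\end{lemma}

\begin{proof}
A sparse alternal polynomial of degree $n>0$ in two variables is $\alpha(X_1^n-X_2^n)$. The second equation reads $\alpha\big(2(u_1+u_2)^n-u_1^n-u_2^n\big)=0$, so $\alpha=0$.

For the second statement put $m=k-4$, $n=m+1$ and
\[
F(X_0,X_1,X_2,X_3)=S(X_1-X_0,X_2-X_0,X_3-X_0).
\]
The reversal symmetries of $S^\sharp$ and $S$ and the evenness of $n$ give
\[
S(X_1,X_2,X_3)=S(X_1,X_1-X_3,X_1-X_2)=S(X_2-X_1,X_3-X_1,-X_1).
\]
So $F$ is cyclically invariant. With indices modulo $4$, put $u_i=X_i-X_{i+1}$ and $F_0=\sum_iu_iu_{i+2}^m$. Then $F=S^\sharp(u_1,u_2,u_3)$. The polynomial $\partial_1\partial_2\partial_3\eta_m$ is translation invariant and equals $-\partial_1\partial_2\partial_3F_0$. Hence $F+cF_0$ is killed by $\partial_1\partial_2\partial_3$, and by symmetry by any three distinct partial derivatives. Lemma~\ref{lem:two} gives
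\[
F=-cF_0+\alpha\sum_{i=0}^3u_i^n+\beta\big((u_1+u_2)^n+(u_2+u_3)^n\big).
\]
In the alternality equation for $S^\sharp$, the three copies of $F_0$ add up to $\sum_{i\ne j}u_iu_j^m=-\sum_iu_i^n$. So that equation is
\[
(3\alpha+c)\sum_{i=0}^3u_i^n+2\beta\sum_{1\le i<j\le3}(u_i+u_j)^n=0,\qquad u_0=-u_1-u_2-u_3 .
\]
As $n\ge4$, the term $u_0^n$, and no other, contains monomials divisible by $u_1u_2u_3$. Thus $3\alpha+c=0$ and $\beta=0$. Finally, alternality gives $0=S(1,1,1)=2\alpha$.
\end{proof}

In even weight a different space appears. For odd $d\ge3$, let $V_d$ be the space of homogeneous polynomials $\gamma(u,v)$ of degree $d$ with
\[
\gamma(u,v)=-\gamma(v,u),\qquad\gamma(u,v)+\gamma(v,w)+\gamma(w,u)=0\quad(u+v+w=0).
\]

\begin{lemma}\label{lem:V}
The polynomials $\gamma(X_1-X_2,X_2-X_3)$ with $\gamma\in V_d$ form, modulo sparse polynomials, a subspace of $\mathfrak g_{3,d+3}$ of dimension $\lfloor(d-1)/3\rfloor$. Such a polynomial is sparse exactly when $\gamma$ is a multiple of $u^d-v^d$.
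\end{lemma}

\begin{proof}
The last statement follows from Lemma~\ref{lem:two} and antisymmetry. The dimension of $V_d$ is the multiplicity of the two-dimensional irreducible representation of $S_3$ in the polynomials of degree $d$ on the plane $u+v+w=0$. This is the coefficient of $x^d$ in $(x+x^2)/((1-x^2)(1-x^3))$, namely $\lfloor(d+2)/3\rfloor$. This gives the stated dimension.

For $\gamma\in V_d$ put $p(u,v)=\frac13\big(\gamma(u,v)+\gamma(-u-v,v)\big)$. The defining relations give $\gamma(u,v)=p(u,v)-p(v,u)$. The polynomial $p$ is invariant under $u\mapsto-u-v$. Such invariants of degree $d$ form a space of dimension $(d+1)/2$. It has the basis
\[
p_b=v^{d-b}\big(u^b-(u+v)^b\big),\qquad b=1,3,\dots,d,
\]
because these have distinct degrees in $u$. Now $p_b(u,v)-p_b(v,u)$ equals $u^d-v^d$ for $b=1$ and $b=d$, and equals $-\gamma_{d-b+1,b}$ otherwise. We conclude by \eqref{eq:b3}.
\end{proof}

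\section{The formal algebra in depth two and three}\label{sec:formal}

The defining relations of $\Gf$ involve symbols outside $\Ef$. We therefore work with the span $F_r\subset\Gf$ of the symbols $G^f\binom{k_1,\dots,k_j}{d_1,\dots,d_j}$ with $j+d_1+\dots+d_j\le r$. Then $F_rF_s\subset F_{r+s}$. As $D$ acts on $\gG$ by $\sum_i\partial_{X_i}\partial_{Y_i}$, we also have $DF_r\subset F_{r+1}$. For $r=2,3$ put
\[
Q_r=F_r/F_1F_{r-1}.
\]
Note that $F_{r-1}\subset F_1F_{r-1}$, since $1\in F_1$.

\subsection{Relations}
In terms of generating series, the stuffle product is the shuffle product plus contraction terms. A contraction adds two lower variables and takes a divided difference in the upper ones. By swap invariance,
\[
\gG^\sharp\binom{u_1,\dots,u_r}{m_1,\dots,m_r}:=\gG\binom{u_1+\dots+u_r,\dots,u_{r-1}+u_r,u_r}{m_1,m_2-m_1,\dots,m_r-m_{r-1}}=\gG\binom{m_r,\dots,m_1}{u_r,\dots,u_1}.
\]
So $\gG^\sharp$ obeys the same product rule with the two rows exchanged. We call it the \emph{second product}. By \cite[Corollary 2.11(i)]{BIM},
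\begin{equation}\label{eq:ram}
DG^f(k)\in F_1F_1,\quad\text{and hence}\quad D^2G^f(k)\in F_1F_2\qquad(k\text{ even}).
\end{equation}

Two elements outside $\Ef$ have to be kept track of. Put $t=G^f(1)$ and $t'=Dt=G^f\binom21$.

\begin{lemma}\label{lem:t}
If a polynomial in $t,t'$ with coefficients in $\Ef$ has its value in $\Ef$, then this value is its constant coefficient.
\end{lemma}

\begin{proof}
The derivation $\omega$ of \cite[Section 4.1]{BIM} kills $\Ef$, and its explicit formula gives $\omega t=1$ and $\omega t'=0$. As $\delta$ preserves $\Ef$, the derivation $\omega'=[\omega,\delta]$ kills $\Ef$ too. From $\delta t=0$ and $\delta t'=t$ we get $\omega't=0$ and $\omega't'=1$. So $\omega$ and $\omega'$ act as the two partial derivatives, and all other coefficients vanish.
\end{proof}

\subsection{Depth two}
\begin{proposition}\label{prop:two}
For $k\ge4$ we have $N_{2,k}=Q_{2,k}$ and $N_{2,k}^*=\mathfrak g_{2,k}$. The dimension is $1$ for odd $k$ and $\dim\ls_{2,k}$ for even $k$. The natural map $N_3\to Q_3$ is injective.
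\end{proposition}

\begin{proof}
Since $F_1=E_1+\Q t$, Lemma~\ref{lem:t} gives $\Ef\cap F_1F_1=E_1E_1$. So $N_2\to Q_2$ is injective.

A linear form $\phi$ on $Q_{2,k}$ is determined by $S=\phi\big(\gG\binom{X_1,X_2}{0,0}\big)$ and $c=\phi\big(G^f\binom{k-1}1\big)$. The two products show that $S$ is alternal and that
\[
S^\sharp(u_1,u_2)+S^\sharp(u_2,u_1)+c\,(u_1+u_2)^{k-2}=0 .
\]
For $k=2$ this forces $\phi=0$. For odd $k$, the form $\phi$ is determined by $c$, as $\ls_{2,k}=0$. In particular $t'$ spans $Q_{2,3}$. For odd $k\ge5$ we have $\mathfrak g_{2,k}\ne0$ by \eqref{eq:b1}. For even $k\ge4$ we have $c=0$ by \eqref{eq:ram}, so $S\in\ls_{2,k}$. This space embeds in $\mathfrak g_{2,k}$ by Theorem~\ref{thm:ls} and Lemma~\ref{lem:sparse}. Thus $\dim Q_{2,k}\le\dim\mathfrak g_{2,k}$ for all $k\ge4$, and \eqref{eq:lower} gives the assertions on depth two.

It follows that $F_2=E_2+F_1F_1+\Q t'$. So every element of $F_1F_2$ is a polynomial in $t,t'$ over $\Ef$ with constant coefficient in $E_1E_2$. Lemma~\ref{lem:t} gives
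\begin{equation}\label{eq:strict}
\Ef\cap F_1F_2=E_1E_2,
\end{equation}
which implies the last assertion.
\end{proof}

\subsection{Depth three}
Let $k\ge6$ and let $\phi$ be a linear form on $Q_{3,k}$. It is determined by three polynomials of degree $k-3$. The first is $S=\phi\big(\gG\binom{X_1,X_2,X_3}{0,0,0}\big)$, which is alternal by the stuffle product. The stuffle product also shows that $\phi$ sends the part of $\gG\binom{X_1,X_2}{Y_1,Y_2}$ linear in the $Y_i$ to
\[
B(X_1,X_2)\,Y_1-B(X_2,X_1)\,Y_2
\]
for some polynomial $B$. Finally, $\phi$ sends the coefficient of $Y^2$ in $\gG\binom XY$ to $cX^{k-3}$.

The coefficient of $m_1$ in the second product $\gG^\sharp\binom{u_1}{m_1}\gG^\sharp\binom{u_2}{m_2}$ gives, with $X=u_1+u_2$ and $Y=u_2$,
\begin{equation}\label{eq:B}
B(X,Y)+B(Y,X)-B(X-Y,X)+cX^{k-3}=0 .
\end{equation}

\begin{lemma}\label{lem:solve}
Suppose that $c=0$, and put $\gamma(u,v)=B(u+v,v)$.
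\begin{enumerate}
\item[(i)] If $k$ is odd, then $B=0$ and $S\in\ls_{3,k}$.
\item[(ii)] If $k$ is even, then $\gamma\in V_{k-3}$ and $S\equiv-\frac12\gamma(X_1-X_2,X_2-X_3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:B}, the polynomial $B(X-Y,X)$ is symmetric, which means $\gamma(u,v)=\gamma(-v,-u)$. Equation \eqref{eq:B} then becomes
\[
\gamma(u,v)+\gamma(w,u)=\gamma(w,v)\qquad(u+v+w=0).
\]
If $k$ is even, then $\gamma$ is antisymmetric and lies in $V_{k-3}$. If $k$ is odd, then $\gamma$ is symmetric, and adding two cyclic shifts of the equation gives $\gamma=0$.

By \eqref{eq:B} again, $\phi$ sends the part of $\gG^\sharp\binom{a,b}{m,m'}$ linear in $m,m'$ to $B(a,a+b)\,m-B(b,a+b)\,m'$. Put $s=u_1+u_2+u_3$, $u_0=-s$ and $\gamma_{ij}=\gamma(u_i,u_j)$. The second product $\gG^\sharp\binom{u_1}{m_1}\gG^\sharp\binom{u_2,u_3}{m_2,m_3}$ at $m_i=0$ gives
\begin{equation}\label{eq:S}
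\begin{split}
S^\sharp(u_1,u_2,u_3)&+S^\sharp(u_2,u_1,u_3)+S^\sharp(u_2,u_3,u_1)\\
&=B(u_1+u_3,s)-B(u_1+u_2,s)=\gamma_{02}+\gamma_{30}.
\end{split}
\end{equation}
This proves (i).

For even $k$, define a polynomial $S_\gamma$ by
\[
2S_\gamma^\sharp(u_1,u_2,u_3)=\gamma_{01}-\gamma_{12}+\gamma_{23}+\gamma_{30}.
\]
It satisfies \eqref{eq:S}, because
\[
(\gamma_{01}-\gamma_{12}+\gamma_{23}+\gamma_{30})+(\gamma_{02}-\gamma_{21}+\gamma_{13}+\gamma_{30})+(\gamma_{02}-\gamma_{23}+\gamma_{31}+\gamma_{10})=2(\gamma_{02}+\gamma_{30}).
\]
In the original variables, with $B_{ij}=B(X_i,X_j)$, the relations of $V_{k-3}$ give
\[
2S_\gamma=-\gamma(X_1-X_2,X_2-X_3)+(B_{21}+B_{23}-B_{13}-B_{31}).
\]
The first summand is alternal by the same relations. The second is sparse, and it is alternal for any $B$, as the twelve terms cancel in pairs. So $S-S_\gamma\in\ls_{3,k}=0$, which proves (ii).
\end{proof}

\begin{proposition}\label{prop:three}
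For $k\ge6$ we have $N_{3,k}^*=\mathfrak g_{3,k}$. The dimension is $1+\dim\ls_{3,k}$ for odd $k$ and $\lfloor(k-4)/3\rfloor$ for even $k$.
\end{proposition}

\begin{proof}
Let $k$ be odd. Lemma~\ref{lem:solve} gives $\dim Q_{3,k}\le1+\dim\ls_{3,k}$. Theorem~\ref{thm:ls}, equation \eqref{eq:b2} and Lemma~\ref{lem:sparse} give $\dim\mathfrak g_{3,k}\ge1+\dim\ls_{3,k}$. By \eqref{eq:lower} and Proposition~\ref{prop:two} both are equalities, and $N_{3,k}=Q_{3,k}$.

Let $k$ be even. Every linear form on $N_{3,k}$ extends to $Q_{3,k}$. As $G^f\binom{k-2}2$ is a multiple of $D^2G^f(k-4)$, the extension has $c=0$ by \eqref{eq:ram}. By Lemma~\ref{lem:solve}, $N_{3,k}^*$ lies in the subspace of $\mathfrak g_{3,k}$ described in Lemma~\ref{lem:V}. By \eqref{eq:lower} the three spaces coincide.
\end{proof}

\begin{corollary}\label{cor:D}
We have $DE_1\subset E_2$ and $DE_2\subset E_3$.
\end{corollary}

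\begin{proof}
The first inclusion is \cite[Proposition 4.17]{BIM}. Let $f=G^f(a,b)$ with $a,b\ge2$, and put $k=a+b+2$. We claim that the class of $Df$ in $Q_{3,k}$ lies in $N_{3,k}$. This is clear for odd $k$. For even $k$, a form $\phi$ that vanishes on $N_{3,k}$ has $B$ proportional to $(X_1-X_2)^{k-3}-X_2^{k-3}$, by Lemmas~\ref{lem:solve} and~\ref{lem:V}. Hence
\[
\phi\Big(D\gG\binom{X_1,X_2}{0,0}\Big)=\partial_{X_1}B(X_1,X_2)-\partial_{X_2}B(X_2,X_1)=0,
\]
which proves the claim. Since $Df\in\Ef$, equation \eqref{eq:strict} now gives $Df\in E_3$.
\end{proof}

\section{Comparison of the two algebras}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N_1$ be the span of the $G^f(m)$ with $m\ge3$ odd. For $f\in E_r$, the form $T(f)$ has no component of length greater than $r$. Its component of length $r$ defines a map
\[
T_r:N_r\otimes\C\longrightarrow\fa^*\qquad(r=1,2,3).
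\]
This map is given by commutators of $\delta$ and the $Z_m$, so it is defined over $\Q$. It is injective: this is clear for $r=1$, and follows from Propositions~\ref{prop:two} and~\ref{prop:three} otherwise. We identify $N_r$ with its image.

By Corollary~\ref{cor:D} and \eqref{eq:TD}, the operator $D$ of $\fa^*$ maps $N_{r-1}$ into $N_r$. We check that $\delta$ maps $N_r$ into $N_{r-1}$. For $r=2$ this is clear, as $N_1$ spans the part of length one. For $r=3$ we must show that if $\lambda\in\fa$ has length two and is orthogonal to $N_2$, then $[\delta,\lambda]$ is orthogonal to $N_3$. By \eqref{eq:b1} such a $\lambda$ has the form $\sum c_{ab}[\theta_a,\theta_b]$ with $a,b$ odd. The element $\sum c_{ab}[s_a,s_b]1$ of $\ls_2\otimes\C$ is sparse, hence zero by Lemma~\ref{lem:sparse}. The Ihara action is a representation of the Ihara bracket \cite{Br}, so the operator $\sum c_{ab}[s_a,s_b]$ vanishes. So does its commutator with $s_2$, as required.

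Put $N_r^0=N_r\cap\ker\delta$. By \eqref{eq:sl2}, $\delta D$ is bijective on each weight component of $N_{r-1}$. Therefore
\[
N_1=N_1^0,\qquad N_2=N_2^0\oplus DN_1,\qquad N_3=N_3^0\oplus DN_2 .
\]
Choose homogeneous $z_i\in E_{r_i}$ lifting bases of $N_1^0,N_2^0,N_3^0$. The algebra $\QM$ contains all $G^f(k)$ with $k$ even and is stable under $D$ \cite[Section 5]{BIM}. By induction on $r$, the algebra generated over $\QM$ by the $D^jz_i$ contains $E_r$ for $r\le3$. So it equals $\mathcal D$.

The component of greatest length of $T(D^jz_i)$ is $D^jT_{r_i}(z_i)$. These components are linearly independent by \eqref{eq:sl2}. By Lemma~\ref{lem:indep}, the functions $\rho(D^jz_i)$ are algebraically independent over $\C[\G_2,\G_4,\G_6]$. As $\G_2,\G_4,\G_6$ are algebraically independent, $\mathcal D$ is a polynomial ring and $\rho$ is injective on it.

It remains to count the $z_i$. The space $N_1^0$ contributes one in each odd weight $k\ge3$, and $N_2^0$ contributes $\dim\ls_{2,k}$. The space $N_3^0$ contributes $\dim\ls_{3,k}$ for odd $k$. For even $k\geq 6$ it contributes
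\[
\Big\lfloor\frac{k-4}3\Big\rfloor-\Big\lfloor\frac{k-4}6\Big\rfloor=\Big\lfloor\frac{k-2}6\Big\rfloor .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Give $G^f(2)$ the degree $1$ and $D^jz_i$ the degree $r_i+j$. Let $M_j$ be the span of the products of at most $j$ elements $G^f(k)$ with $k\ge4$ even. By the previous proof and Corollary~\ref{cor:D},
\[
E_r=\bigoplus_{\deg\mu\le r}M_{r-\deg\mu}\;\mu\qquad(r\le3),
\]
where $\mu$ runs through the monomials in $G^f(2)$ and the $D^jz_i$. By the theorem of Kohnen and Zagier \cite{KZ}, in the form \cite[Corollary 5.9]{BIM}, we have $M_j=\Q[G^f(4),G^f(6)]$ for $j\ge2$. So the quotients $M_j/M_{j-1}$ have generating series $1+\mathsf Ey+\mathsf Sy^2$.

Put $\mathsf A=x^2+\mathsf O$, and let $\ell_r(\mathsf A)$ be the Hilbert series of the length $r$ part of the free Lie algebra on a space with Hilbert series $\mathsf A$. Then
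\[
\ell_2(\mathsf A)=\ell_2(\mathsf O)+x^2\mathsf O,\qquad\ell_3(\mathsf A)=\ell_3(\mathsf O)+x^2\mathsf O^2+x^4\mathsf O .
\]
Moreover,
\[
\sum_{k\ge6\text{ even}}\Big\lfloor\frac{k-4}3\Big\rfloor x^k=\frac{x^8+x^{10}}{(1-x^2)(1-x^6)}=x^2\mathsf O^2-(1+x^2)\mathsf S .
\]
By Theorem~\ref{thm:ls} and Propositions~\ref{prop:two} and~\ref{prop:three}, the generators of degrees $1,2,3$ therefore have Hilbert series
\[
\mathsf A,\qquad\ell_2(\mathsf A)-\mathsf S,\qquad\ell_3(\mathsf A)-\mathsf{SA}-\mathsf S .
\]
By the Poincar\'e--Birkhoff--Witt theorem, the monomials $\mu$ are counted modulo $y^4$ by
\[
\frac{1-\mathsf Sy^2-(\mathsf{SA}+\mathsf S)y^3}{1-\mathsf Ay},
\]
which is congruent to $1/(1-\mathsf Ay+\mathsf Sy^2+\mathsf Sy^3)$.
\end{proof}

\begin{remark}
In the denominator of Theorem~\ref{thm:dim}, the term $\mathsf Sy^2$ is the one familiar from double zeta values. The term $\mathsf Sy^3$ has no counterpart in the Broadhurst--Kreimer series. It counts further relations among the brackets \eqref{eq:b3}, which involve the derivation $\delta$.
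\end{remark}

\section{Finitely generated subalgebras}\label{sec:fg}

We use the following results of Bachmann and Burmester \cite[Theorems A--C and Section 7]{BB}. The quotient $\overline{\mathcal G}$ of $\Gf$ by the ideal generated by $G^f(2),G^f(4),G^f(6)$ is a connected graded Hopf algebra, and $\Gf\cong\QM\otimes\overline{\mathcal G}$. In particular $\Gf$ is a domain. The Lie algebra $\sltwo$ acts on $\overline{\mathcal G}$ by Hopf derivations, and there is an equivariant coaction $\Gf\to\overline{\mathcal G}\otimes\Gf$. Projecting to the indecomposables $\mathfrak L=\bigoplus_{n\ge1}\mathfrak L_n$ of $\overline{\mathcal G}$ gives derivations $\partial_n:\Gf\to\mathfrak L_n\otimes\Gf$, whose common kernel is $\QM$.

\begin{proposition}\label{prop:trans}
If $f\in\Gf$ is not in $\QM$, then $f,Df,D^2f,\dots$ are algebraically independent.
\end{proposition}

\begin{proof}
Let $n$ be maximal with $\partial_nf\ne0$. Equivariance gives
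\[
\partial_{m+2}D=(D\otimes1)\partial_m+(1\otimes D)\partial_{m+2},
\]
and $D$ is injective on $\mathfrak L$ by \eqref{eq:sl2}. By induction, $n+2j$ is the largest $m$ with $\partial_mD^jf\ne0$. So some derivation of $\Gf$ kills $f,\dots,D^{j-1}f$ but not $D^jf$. Hence $D^jf$ is transcendental over the preceding elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
Let $A\ne\Q$ be a finitely generated $\sltwo$-subalgebra. It is graded, and $A\subset\QM$ by Proposition~\ref{prop:trans}. By definition \cite[Definition 5.1]{BIM}, $\QM$ is the smallest $\sltwo$-subalgebra containing $G^f(2)$. Suppose that $G^f(2)\notin A$.

On $\QM$ we have $\delta=-\frac12\,\partial/\partial G^f(2)$. No element of $A$ of weight $2n>0$ has degree $n$ in $G^f(2)$, since $\delta^{n-1}$ would send it to a nonzero multiple of $G^f(2)$. By finite generation there is $\kappa<\frac12$ such that elements of $A$ of weight $k$ have degree at most $\kappa k$ in $G^f(2)$.

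Apply $\delta$ repeatedly to a nonzero homogeneous element of $A$ of positive weight. As $A$ vanishes in weight $2$, we reach a nonzero $g\in A\cap\ker\delta$ of weight $k>0$. Then $\delta^jD^jg\ne0$, so $D^jg$ has weight $k+2j$ and degree at least $j$. This is a contradiction for large $j$.
\end{proof}

\begin{thebibliography}{BKM}

\bibitem[Ba]{Ba} H.~Bachmann, \emph{Zagier's 2-3-2 formula for multiple Eisenstein series}, arXiv:2610.23052.

\bibitem[BB]{BB} H.~Bachmann and A.~Burmester, \emph{A coproduct for multiple Eisenstein series}, arXiv:2612.10662.

\bibitem[BIM]{BIM} H.~Bachmann and J.-W.~van Ittersum, \emph{Formal multiple Eisenstein series and their derivations}, with an appendix by N.~Matthes, arXiv:2312.04124.

\bibitem[BKa]{BKa} H.~Bachmann and H.~Kanno, \emph{The $\mathfrak{sl}_2$-algebra structure of multiple Eisenstein series}, arXiv:2609.03777.

\bibitem[BKM]{BKM} H.~Bachmann, H.~Kanno and T.~Maesaka, \emph{Relations and derivatives of multiple Eisenstein series}, arXiv:2602.08176.

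\bibitem[BT]{BT} H.~Bachmann and K.~Tasaka, \emph{The double shuffle relations for multiple Eisenstein series}, Nagoya Math. J. \textbf{230} (2018).

\bibitem[Bo]{Bo} O.~Bouillot, \emph{The algebra of multitangent functions}, J. Algebra \textbf{410} (2014).

\bibitem[Br]{Br} F.~Brown, \emph{Depth-graded motivic multiple zeta values}, Compos. Math. \textbf{157} (2021).

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{On quasitriangular quasi-Hopf algebras and a group closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$}, Leningrad Math. J. \textbf{2} (1991).

\bibitem[GKZ]{GKZ} H.~Gangl, M.~Kaneko and D.~Zagier, \emph{Double zeta values and modular forms}, in: Automorphic forms and zeta functions, World Scientific, 2006.

\bibitem[Go1]{Go1} A.~Goncharov, \emph{Multiple polylogarithms, cyclotomy and modular complexes}, Math. Res. Lett. \textbf{5} (1998).

\bibitem[Go2]{Go2} A.~Goncharov, \emph{The dihedral Lie algebras and Galois symmetries of $\pi_1^{(l)}(\mathbb P^1-(\{0,\infty\}\cup\mu_N))$}, Duke Math. J. \textbf{110} (2001).

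\bibitem[IKZ]{IKZ} K.~Ihara, M.~Kaneko and D.~Zagier, \emph{Derivation and double shuffle relations for multiple zeta values}, Compos. Math. \textbf{142} (2006).

\bibitem[KZ]{KZ} W.~Kohnen and D.~Zagier, \emph{Modular forms with rational periods}, in: Modular forms (Durham, 1983), Ellis Horwood, 1984.

\bibitem[O]{O} A.~Okounkov, \emph{Hilbert schemes and multiple $q$-zeta values}, Funct. Anal. Appl. \textbf{48} (2014).

\bibitem[Y]{Y} J.~Yu, \emph{Modularity criteria for multiple Eisenstein series}, arXiv:2610.21291.

\end{thebibliography}

\end{document}
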